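\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Simple 2-Approximation for Relative Survivable Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edge-connectivity requirements are the usual way to ask that a network survive faults, but a subgraph can meet them only if the input graph does. Relative Survivable Network Design (RSND) removes this restriction: after a bounded number of edge faults, a demand pair must stay connected in the chosen subgraph whenever it stays connected in the input graph. [Dinitz, Koranteng, Kortsarz, Nutov WAOA '23] used the cactus of minimum cuts to obtain a $2$-approximation for requirements up to $3$. They also used a hierarchy of important separators to obtain a $2^{O(k^2)}$-approximation for one demand of constant value $k$.

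We derive both theorems from one short argument, which proves more: for every constant $k$, RSND with any number of demands of value at most $k$ has a $2$-approximation. The main step is an elementary uncrossing lemma for cuts whose two sides are connected. The only outside result needed is Jain's iterative rounding theorem.
\end{abstract}

\section{Introduction}

A basic goal of network design is to buy a cheap set of links that keeps given pairs of nodes connected when a few links fail. In Survivable Network Design (SND), a demand $(s_i,t_i,k_i)$ asks that $s_i$ and $t_i$ remain connected after any $k_i-1$ edge faults. Jain~\cite{Jain01} gave a $2$-approximation for this problem. However, one small cut in the input graph can make an SND instance infeasible. Dinitz, Koranteng and Kortsarz~\cite{DKK22} therefore proposed to ask only for tolerance of those faults that the input graph itself tolerates.

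\begin{definition}
An instance of Relative Survivable Network Design (RSND) consists of an undirected graph $G=(V,E)$, nonnegative edge weights $w$, and demands $(s_i,t_i,k_i)$ for $i\in[\ell]$. An edge set $H\subseteq E$ is \emph{feasible} if, for each $i$, every set of fewer than $k_i$ edges whose removal separates $s_i$ from $t_i$ in $(V,H)$ also separates them in $G$. The task is to find a feasible set of least weight. We write $k$-RSND for the case in which all $k_i\le k$, and SD-$k$-RSND for the case of a single demand $(s,t,k)$.
\end{definition}

\subparagraph*{The results of~\cite{DKKN23}.}
The first algorithms, in~\cite{DKK22}, had ratio $2$ for uniform all-pairs demands and for $2$-RSND, and ratio $27/4$ for SD-$3$-RSND. Dinitz, Koranteng, Kortsarz and Nutov~\cite{DKKN23} then proved two theorems by different methods. Their Theorem~1.1 is a $2$-approximation for $3$-RSND. It reduces the problem to SND through the cactus representation of the $2$-edge cuts. Their Theorem~1.2 is a $2^{O(k^2)}$-approximation for SD-$k$-RSND, for every constant $k$. It builds nested chains of important separators, characterizes feasibility by a long induction along these chains, and recurses on subsets of the boundary of each piece.

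\subparagraph*{Other related work.}
For general $k$-RSND, Chekuri and Jain~\cite{CJ23} gave a randomized $\tilde O(k^2\log^2 n)$-approximation running in time $n^{O(k)}$, where $n=|V|$. Kumar, Nan and Swamy~\cite{KNS25} gave a $2$-approximation for \emph{cut-relative} SND, in which every cut must either meet its requirement or be bought in full. RSND imposes this condition only on \emph{bonds}, the cuts with two connected sides. They showed that the two problems differ even for one demand, so their theorem does not yield those of~\cite{DKKN23}.

\subsection{Our Results and Techniques}

We give one proof for both theorems of~\cite{DKKN23}, in the following stronger form.

\begin{theorem}\label{t:main}
For every constant $k$, the $k$-RSND problem has a polynomial-time $2$-approximation.
\end{theorem}

Taking $k=3$ gives their first theorem. Taking a single demand gives their second, with $2$ in place of $2^{O(k^2)}$. To our knowledge, no constant ratio was known for $k$-RSND with $k\ge4$.

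The algorithm cuts the graph along all bonds that are too small to meet their requirement, and buys their edges. In each resulting piece it covers an explicit set function by Jain's algorithm. We must show that this function is weakly supermodular, and that the pieces can be solved independently. Both facts follow from one lemma (Lemma~\ref{l:uncross}), which uncrosses two bonds into two other bonds. The proof uses no cactus, no important separators and no recursion.

The plan of buying forced edges and reducing the rest to Jain's theorem is that of~\cite{DKKN23} for $k=3$. Closest to our decomposition is that of~\cite{KNS25}, which repeatedly splits along a cut of maximum deficiency and projects the requirement function onto each side by maximizing over extensions. Our set function is such a projection, restricted to extensions that respect connectivity. The new ingredients are this restriction and the uncrossing lemma that makes it usable.

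As in~\cite{DKKN23}, we treat $k$ as a constant. This matters only for the running time: unlike their combinatorial single-demand algorithm, ours solves linear programs and enumerates the edge sets of size less than $k$. We make no running-time claim for unbounded $k$. In that setting, any approximation algorithm would decide whether a given edge lies in a minimal $st$-cut of size at most $k$ (give that edge weight $1$ and all others weight $0$). This is the undirected Network Diversion problem, whose complexity is listed as open in~\cite{BDFS25}.

\section{Preliminaries}

Graphs may have parallel edges. We assume that $G$ is connected, since its components can be treated separately and demands between components are vacuous. For $A\subseteq V$, let $\bar A=V\setminus A$ and let $E[A]$ be the set of edges with both ends in $A$. For a graph or edge set $J$, let $\delta_J(A)$ be the set of its edges between $A$ and $\bar A$, and let $d_J(A)=|\delta_J(A)|$. We say that $A$ \textbf{splits} a vertex set if both $A$ and $\bar A$ meet it.

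The \textbf{requirement} $f(A)$ is the largest $k_i$ such that $A$ splits $\{s_i,t_i\}$, or $0$ if there is no such $i$. It has two standard properties, both immediate from the definition:
\begin{equation}\label{e:proper}
f(A)=f(\bar A),\qquad\text{and}\qquad f(A\cup B)\le\max\{f(A),f(B)\}\quad\text{for disjoint }A,B.
\end{equation}
A vertex set $A$ is a \textbf{bond} of a connected graph if $A$ and its complement both induce nonempty connected subgraphs.

\begin{lemma}\label{l:bond}
If an edge set $Y$ separates $u$ from $v$ in a connected graph $\Gamma$, then $Y\supseteq\delta_\Gamma(A)$ for some bond $A$ of $\Gamma$ that splits $\{u,v\}$.
\end{lemma}
\begin{proof}
We may take $Y$ inclusion-minimal. Then each edge of $Y$ joins the component $A$ of $u$ in $\Gamma\setminus Y$ to the component of $v$. As $\Gamma$ is connected, there is no third component.
\end{proof}

An edge set $H$ \textbf{violates} a bond $A$ of $G$ if $d_H(A)<f(A)$ and $\delta_G(A)\not\subseteq H$. The next observation is Lemma~A.1 of~\cite{DKKN23}; we include a proof.

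\begin{lemma}\label{l:feasible}
A set $H\subseteq E$ is feasible if and only if it violates no bond.
\end{lemma}
\begin{proof}
Suppose $H$ violates $A$, and let demand $i$ attain $f(A)$. The set $\delta_H(A)$ has fewer than $k_i$ edges and separates $s_i$ from $t_i$ in $H$. Its removal leaves $G$ connected, so $H$ is infeasible.

Conversely, suppose a set $F$ with $|F|<k_i$ separates $s_i$ from $t_i$ in $H$ but not in $G$. Then $F\cup(E\setminus H)$ separates them in $G$, so it contains $\delta_G(A)$ for a bond $A$ that splits $\{s_i,t_i\}$. We have $\delta_H(A)\subseteq F$ but $\delta_G(A)\not\subseteq F$. Hence $H$ violates $A$.
\end{proof}

A function $g:2^C\to\mathbb Z$ with $g(\emptyset)=g(C)=0$ is \textbf{weakly supermodular} if, for all $X,Y\subseteq C$,
\begin{equation}\label{e:ws}
g(X)+g(Y)\le\max\{\,g(X\cap Y)+g(X\cup Y),\ g(X\setminus Y)+g(Y\setminus X)\,\}.
\end{equation}
A set $H$ of edges on $C$ \textbf{covers} $g$ if $d_H(X)\ge g(X)$ for all $X\subseteq C$.

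\begin{theorem}[Jain~\cite{Jain01}]\label{t:jain}
Let $(C,E')$ be a graph with nonnegative edge weights, and let $g$ be a weakly supermodular function covered by $E'$. Suppose that the polytope
\[
\{\,x\in[0,1]^{E'} : x(\delta_{E'}(X))\ge g(X)\text{ for all }X\subseteq C\,\}
\]
has a polynomial-time separation oracle. Then one can find in polynomial time a subset of $E'$ that covers $g$ and has at most twice the minimum weight of such a subset.
\end{theorem}

\section{Uncrossing Bonds}

For two vertex sets $A$ and $B$, call $A,\bar A,B,\bar B$ their \textbf{sides}. Their four \textbf{corners} are the sets $P\cap Q$ with $P\in\{A,\bar A\}$ and $Q\in\{B,\bar B\}$. The corners $P\cap Q$ and $\bar P\cap\bar Q$ are \textbf{opposite}.

Ordinary uncrossing replaces $A$ and $B$ by two opposite corners. This fails for bonds, because a corner may be disconnected. We will instead cut each of the four sides into two connected parts as cheaply as possible, and keep one part. Each such cut has a cost, but it also saves at least the cost of one of the other cuts. Around a cycle, the savings pay for the costs.

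\begin{lemma}[Uncrossing Lemma]\label{l:uncross}
Let $\Gamma$ be a connected graph on $V$, let $J$ be a set of its edges, and put $p=f-d_J$. Let $A,B$ be bonds of $\Gamma$. Suppose $T\subseteq V$ meets each corner of $A,B$ in a nonempty set that induces a connected subgraph of $\Gamma$. Then there are bonds $A',B'$ of $\Gamma$ and opposite corners $K,L$ of $A,B$ such that
\[
A'\cap T=K\cap T,\qquad B'\cap T=L\cap T,\qquad p(A')+p(B')\ge p(A)+p(B).
\]
\end{lemma}
\begin{proof}
In each corner $K$, contract the component of $\Gamma[K]$ that contains $K\cap T$ to a single node, called a \emph{hub}. We identify node sets of the contracted graph with their preimages in $V$; this preserves cuts and connectedness. Each side contains two hubs, each hub lies in two sides, and no hub has a neighbor in its own corner. For a side $P$, let $\alpha(P)$ be the minimum of $|Y\cap J|$ over all edge sets $Y$ that separate the two hubs of $P$ in $\Gamma[P]$.

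Fix a side $P$. Since $\Gamma[P]$ is connected, Lemma~\ref{l:bond} partitions $P$ into connected sets $U_P$ and $W_P$, with one hub each, that are joined by at most $\alpha(P)$ edges of $J$. By~\eqref{e:proper} we may name them so that $f(U_P)\ge f(P)$. Let $h$ be the hub in $W_P$, and let $\sigma(P)$ be the other side that contains $h$. Then $U_P$ agrees on $T$ with the corner $P\setminus\sigma(P)$.

Consider the edges of $\Gamma[\sigma(P)]$ incident to $h$. They separate the two hubs of this connected graph. So there is at least one such edge, and at least $\alpha(\sigma(P))$ of them lie in $J$. Since $h$ has no neighbor in its corner $P\cap\sigma(P)$, all of them join $W_P$ to $\bar P$. It follows that $W_P\cup\bar P$ is connected, so $U_P$ is a bond. It also follows that these edges lie in $\delta_\Gamma(P)$ but not in $\delta_\Gamma(U_P)$, so $d_J(U_P)\le d_J(P)+\alpha(P)-\alpha(\sigma(P))$. Therefore
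\begin{equation}\label{e:step}
p(U_P)\ \ge\ p(P)-\alpha(P)+\alpha(\sigma(P)).
\end{equation}

The map $\sigma$ sends $\{A,\bar A\}$ into $\{B,\bar B\}$ and vice versa, so it has a cycle of length $2$ or $4$. Sum~\eqref{e:step} over this cycle. The $\alpha$ terms cancel, and $p(P)=p(\bar P)$ for every side $P$.
\begin{itemize}
\item If the cycle is $(P,Q)$, we get $p(U_P)+p(U_Q)\ge p(A)+p(B)$. The corresponding corners $P\setminus Q$ and $Q\setminus P$ are opposite.
\item If the cycle is $(P,Q,\bar P,\bar Q)$, we get
\[
\bigl(p(U_P)+p(U_{\bar P})\bigr)+\bigl(p(U_Q)+p(U_{\bar Q})\bigr)\ \ge\ 2\bigl(p(A)+p(B)\bigr).
\]
The first pair corresponds to the opposite corners $P\cap\bar Q$ and $\bar P\cap Q$, and the second to $P\cap Q$ and $\bar P\cap\bar Q$. Take the pair with the larger sum.\qedhere
\end{itemize}
\end{proof}

\section{2-Approximation for \texorpdfstring{$k$}{k}-RSND}

\subsection{Decomposition and Definitions}

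A bond $A$ of $G$ is \textbf{deficient} if $d_G(A)<f(A)$. Partition $V$ into \textbf{classes} by placing $u$ and $v$ together when no deficient bond splits $\{u,v\}$. Let $Z$ be the set of edges between different classes. Equivalently, $Z$ is the union of $\delta_G(A)$ over the deficient bonds $A$.

Fix a class $C$ and put $J_C=E\setminus E[C]$. A set $A\subseteq V$ is \textbf{$C$-rooted} if every vertex of $G$ has a path to $C$ that avoids $\delta_G(A)$. For $X\subseteq C$ define
\[
g_C(X)=\max\{\,f(A)-d_{J_C}(A)\ :\ A\text{ is $C$-rooted and }A\cap C=X\,\}.
\]
Such a set $A$ always exists: take a spanning forest of $G$ in which each tree has exactly one vertex of $C$, and unite the trees that meet $X$. Unwinding the definition, for $H\subseteq E$ we have
\begin{equation}\label{e:cover}
H\cap E[C]\text{ covers }g_C
\quad\Longleftrightarrow\quad
d_{H\cup J_C}(A)\ge f(A)\text{ for every $C$-rooted }A.
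\end{equation}
Thus $g_C$ records what must be bought inside $C$ if all other edges are free.

\begin{lemma}\label{l:ws}
For every class $C$, the function $g_C$ is weakly supermodular.
\end{lemma}
\begin{proof}
The complement of a $C$-rooted set is $C$-rooted, so $g_C(X)=g_C(C\setminus X)$. The only $C$-rooted set disjoint from $C$ is $\emptyset$, so $g_C(\emptyset)=g_C(C)=0$.

Let $X,Y\subseteq C$. If one contains the other, the left side of~\eqref{e:ws} equals the first term of the maximum. If $X\cap Y=\emptyset$ or $X\cup Y=C$, it equals the second. Otherwise let $A$ and $B$ attain $g_C(X)$ and $g_C(Y)$; all four of their corners meet $C$. Form $\Gamma$ from $G$ by adding an edge between every two vertices of $C$. A set that splits $C$ is $C$-rooted exactly when it is a bond of $\Gamma$. So Lemma~\ref{l:uncross}, with $J=J_C$ and $T=C$, gives opposite corners $K,L$ with
\[
g_C(K\cap C)+g_C(L\cap C)\ge g_C(X)+g_C(Y).
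\]
The sets on the left are either $X\setminus Y$ and $Y\setminus X$, or $X\cap Y$ and $C\setminus(X\cup Y)$. By the symmetry of $g_C$, this proves~\eqref{e:ws}.
\end{proof}

\subsection{Structure Theorem}

We now show that the classes can be solved independently.

\begin{theorem}[Structure Theorem]\label{t:structure}
A set $H\subseteq E$ is feasible if and only if $Z\subseteq H$ and $H\cap E[C]$ covers $g_C$ for every class $C$.
\end{theorem}
\begin{proof}
\textbf{Only if.} Let $H$ be feasible. By Lemma~\ref{l:feasible}, $H$ contains $\delta_G(B)$ for every deficient bond $B$, and $d_H(B)\ge f(B)$ for every other bond $B$. In particular $Z\subseteq H$.

Let $A$ be $C$-rooted with $f(A)>0$, and let demand $i$ attain $f(A)$. By Lemma~\ref{l:bond}, some bond $B$ with $\delta_G(B)\subseteq\delta_G(A)$ splits $\{s_i,t_i\}$. Both $s_i$ and $t_i$ have paths to $C$ that avoid $\delta_G(B)$. So $B$ splits $C$ and is therefore not deficient. Hence $d_H(A)\ge d_H(B)\ge f(B)\ge f(A)$, and \eqref{e:cover} shows that $H\cap E[C]$ covers $g_C$.

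\medskip\noindent
\textbf{If.} Suppose some infeasible set satisfies the conditions, and let $H$ be an inclusion-maximal one. Put $M=E\setminus H$. Then
\begin{equation}\label{e:all}
M\subseteq\delta_G(A)\quad\text{for every bond $A$ that $H$ violates.}
\end{equation}
Indeed, adding an edge of $M\setminus\delta_G(A)$ to $H$ would preserve the conditions and leave $A$ violated. By Lemma~\ref{l:feasible} there is a violated bond; call it $A$. The set $M$ is nonempty, and each of its edges lies inside a class because $Z\subseteq H$.

Suppose first that $M\subseteq E[C]$ for one class $C$. By~\eqref{e:all} the bond $A$ splits $C$, so it is $C$-rooted. As $J_C\subseteq H$, \eqref{e:cover} gives $d_H(A)\ge f(A)$, a contradiction.

So two edges $e,e'\in M$ lie in different classes. Some deficient bond $B$ contains both ends of $e$ and neither end of $e'$. Since $e,e'\in\delta_G(A)$, the set $T$ of their four ends has one vertex in each corner of $A,B$. Apply Lemma~\ref{l:uncross} with $\Gamma=G$ and $J=H$. Here $p(A)>0$ and $p(B)>0$, so we obtain a bond $A'$ with $p(A')>0$ and $|A'\cap T|=1$. Thus $d_H(A')<f(A')$, and $\delta_G(A')$ contains exactly one of $e,e'$. So $H$ violates $A'$, although $M\not\subseteq\delta_G(A')$. This contradicts~\eqref{e:all}.
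\end{proof}

\subsection{Algorithm and Analysis}

The algorithm has three steps.
\begin{enumerate}
\item For each set $F$ of fewer than $k$ edges such that $G\setminus F$ has exactly two components $A$ and $\bar A$, test whether $d_G(A)<f(A)$. This finds all deficient bonds, and hence the classes and $Z$.
\item For each class $C$, use Theorem~\ref{t:jain} to find a cover $H_C\subseteq E[C]$ of $g_C$.
\item Return $H=Z\cup\bigcup_C H_C$.
\end{enumerate}
Step~2 needs a separation oracle. As in~\cite{CJ23}, we get one by enumerating small edge sets and computing minimum cuts.

\begin{lemma}\label{l:oracle}
For constant $k$, the polytope of Theorem~\ref{t:jain} with $E'=E[C]$ and $g=g_C$ has a polynomial-time separation oracle.
\end{lemma}
\begin{proof}
Given $x\in[0,1]^{E[C]}$, extend it by $x_e=1$ for $e\in J_C$. By the definition of $g_C$, we must find a $C$-rooted set $A$ with $x(\delta_G(A))<f(A)$, if there is one. Try every demand $i$ and every $F\subseteq J_C$ such that $|F|<k_i$ and all vertices can reach $C$ in $G\setminus F$. Give capacity $k_i$ to the edges of $J_C\setminus F$ and capacity $x_e$ to every other edge $e$, and compute a minimum $s_it_i$-cut $(A,\bar A)$.

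Suppose its capacity is less than $k_i$. Then $x(\delta_G(A))<f(A)$, and $\delta_G(A)$ avoids $J_C\setminus F$. Every vertex reaches $C$ using only edges of $J_C\setminus F$, by stopping at the first vertex of $C$. So $A$ is $C$-rooted, and we return its constraint.

Conversely, suppose $A$ is $C$-rooted and $x(\delta_G(A))<f(A)$, and let demand $i$ attain $f(A)$. Then $F=\delta_{J_C}(A)$ is among the sets tried with $i$, and in that trial $(A,\bar A)$ has capacity less than $k_i$. So some trial succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The set $E$ is feasible, so $E[C]$ covers $g_C$ by Theorem~\ref{t:structure}. Together with Lemmas~\ref{l:ws} and~\ref{l:oracle}, this verifies the hypotheses of Theorem~\ref{t:jain}, and the algorithm runs in polynomial time. Its output $H$ is feasible by Theorem~\ref{t:structure}. By the same theorem, an optimal solution $H^*$ contains $Z$, and each $H^*\cap E[C]$ covers $g_C$. Since $Z$ and the sets $E[C]$ partition $E$,
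\[
w(H)=w(Z)+\sum_C w(H_C)\ \le\ w(Z)+2\sum_C w(H^*\cap E[C])\ \le\ 2\,w(H^*).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDFS25}
Matthias Bentert, P{\aa}l Gr{\o}n{\aa}s Drange, Fedor V. Fomin, and Steinar Simonnes.
\newblock Planar network diversion, 2025.
\newblock arXiv:2502.16714.

\bibitem{CJ23}
Chandra Chekuri and Rhea Jain.
\newblock Approximation algorithms for network design in non-uniform fault models, 2024.
\newblock arXiv:2403.15547. Preliminary version in \emph{ICALP}, 2023.

\bibitem{DKK22}
Michael Dinitz, Ama Koranteng, and Guy Kortsarz.
\newblock Relative survivable network design.
\newblock In \emph{APPROX/RANDOM}, volume 245 of \emph{LIPIcs}, pages 41:1--41:19, 2022.
\newblock arXiv:2206.12245.

\bibitem{DKKN23}
Michael Dinitz, Ama Koranteng, Guy Kortsarz, and Zeev Nutov.
\newblock Improved approximations for relative survivable network design.
\newblock In \emph{WAOA}, 2023.
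\newblock arXiv:2304.06656. Theorem and lemma numbers refer to the arXiv version.

\bibitem{Jain01}
Kamal Jain.
\newblock A factor 2 approximation algorithm for the generalized Steiner network problem.
\newblock \emph{Combinatorica}, 21(1):39--60, 2001.

\bibitem{KNS25}
Nikhil Kumar, J.~J. Nan, and Chaitanya Swamy.
\newblock Tight guarantees for cut-relative survivable network design via a decomposition technique.
\newblock In \emph{ESA}, volume 351 of \emph{LIPIcs}, article 38, 2025.
\newblock arXiv:2507.04473.

\end{thebibliography}

\end{document}
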